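\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nai}[2]{\langle #1,#2\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SA}{\mathrm{SA}(H)}
\newcommand{\Full}{\mathrm{SA}_{\mathrm{full}}(H)}
\newcommand{\EES}{\mathrm{EES}(H)}
\newcommand{\Bsa}{\mathbb{B}(H)_{\mathrm{sa}}}
\newcommand{\Ksa}{\mathbb{K}(H)_{\mathrm{sa}}}
\newcommand{\UH}{\mathcal{U}(H)}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}

\title{A Short Proof of the Ando-Matsuzawa Theorem on Unitary Equivalence Modulo Compacts of Self-Adjoint Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

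\begin{abstract}
By a theorem of Weyl and von Neumann, the essential spectrum classifies bounded self-adjoint operators up to unitary equivalence modulo compacts. Ando and Matsuzawa proved that this classification is Borel, whereas on the space of all self-adjoint operators the relation has a dense $G_\delta$ class and is not classifiable by countable structures. We give a short proof of all three assertions. The last one is read off from the diagonal operators with eigenvalues $4n+\sin x_n$. Only classical spectral theory and Baire category are used. In particular, the turbulence theorem is not assumed.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $H$ be a separable infinite-dimensional complex Hilbert space. For self-adjoint operators $A,B$ on $H$, bounded or not, write $A\sim B$ if $B=uAu^*+K$ with $u$ unitary and $K$ compact and self-adjoint. The basic facts about this relation go back to Weyl \cite{Weyl} and von Neumann \cite{vN} (see \cite[Theorems X.2.1 and IV.5.35]{Kato} and \cite[\S94]{AG}).

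\begin{theorem}[Weyl-von Neumann]\label{thm:WvN}
Let $A,B$ be self-adjoint operators on $H$.
\begin{itemize}
\item[\rm(a)] $A\sim D$ for some self-adjoint $D$ with an orthonormal basis of eigenvectors.
\item[\rm(b)] If $A\sim B$, then the essential spectra $\ess(A)$ and $\ess(B)$ coincide.
\item[\rm(c)] If $A,B$ are bounded and $\ess(A)=\ess(B)$, then $A\sim B$.
\end{itemize}
\end{theorem}

Part (c) fails for unbounded operators, and Ando and Matsuzawa \cite{AM15} used descriptive set theory to measure the failure. Let $\SA$ be the space of all self-adjoint operators on $H$ with the strong resolvent topology, and $\Bsa$ the subset of bounded ones. Give the compact self-adjoint operators $\Ksa$ the norm topology and the unitary group $\UH$ the strong operator topology. Then $\sim$ is the orbit equivalence relation $E_G^{\SA}$ of the Polish group $G=\Ksa\rtimes\UH$, acting by $(K,u)\cdot A=uAu^*+K$. The aim of this paper is a simpler proof of their main theorem.

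\begin{theorem}[Ando-Matsuzawa]\label{thm:main}
Let $\mathcal{F}(\R)$ be the space of closed subsets of $\R$ with the Effros Borel structure.
\begin{itemize}
\item[\rm(1)] The map $\ess\colon\SA\to\mathcal{F}(\R)$ is Borel, and $E_G^{\Bsa}$ is smooth.
\item[\rm(2)] The action of $G$ on $\SA$ has a dense $G_\delta$ orbit, and so is not generically turbulent.
\item[\rm(3)] $E_G^{\SA}$ is not classifiable by countable structures.
\end{itemize}
\end{theorem}

The three parts are Theorems \ref{thm:smooth}, \ref{thm:orbit} and \ref{thm:nonclass} below. The main simplification concerns (3). The only earlier proof we know is that of \cite{AM15}, which puts a second topology, the norm resolvent topology, on $\EES=\{A;\ \ess(A)=\emptyset\}$. One then shows that this space is Polish, that the action is continuous and that all orbits are dense and meager, analyzes the local orbits, and applies Hjorth's turbulence theorem \cite{Hjorth}. We use instead the explicit family
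\[
T_x=\mathrm{diag}(4n+\sin x_n),\qquad x\in\R^{\N}.
\]
Its eigenvalues are so far apart that conjugating by a unitary gains nothing: $T_x\sim T_y$ exactly when $\sin x_n-\sin y_n\to0$ (Lemma \ref{lem:key}). What remains is a known property of null sequences, due to Hjorth (Proposition \ref{prop:c0}), and we prove that directly as well. Parts (1) and (2) share a single lemma on ranks of spectral projections. It replaces the argument for (1) in \cite{AM15}, which intersects the spectra of countably many perturbations and invokes a theorem of Christensen.

Several ideas are borrowed. Testing $uAu^*+K=B$ on eigenvectors, as in Lemma \ref{lem:key}, is how particular operators are distinguished in \cite[Example 4.4]{AM15} and \cite{AM17}. Smythe \cite{Smythe} used bounded diagonal operators to reduce $[0,1]^{\N}/c_0$ to equality modulo compacts, where no unitary is allowed; the term $4n$ is what makes such a coding survive conjugation. The proof of Proposition \ref{prop:c0} follows the plan of \cite[Lemma 3.17 and Theorem 3.18]{Hjorth} and of its game version by Lupini and Panagiotopoulos \cite{LP}, with rational line segments in place of local orbits. Semicontinuity of the rank is obtained by a longer argument in the proof of \cite[Proposition 4.18]{AM15}, which builds on Simon \cite{Simon}. Our proof of (2) is a shortened form of the one in \cite{AM15}, and its matching argument is von Neumann's. No result of \cite{AM15} is assumed.

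\section{Preliminaries}
\subsection{Operator Theory}
Let $\N=\{1,2,\dots\}$ and fix an orthonormal basis $\{\xi_n\}_{n\in\N}$ of $H$. The \emph{strong resolvent topology} on $\SA$ is pulled back from the strong operator topology (SOT) by $A\mapsto(A-i)^{-1}$. These resolvents are contractions. For $a\in\R^{\N}$, let $D(a)$ be the self-adjoint operator with $D(a)\xi_n=a_n\xi_n$. Since $(D(a)-i)^{-1}\xi_n=(a_n-i)^{-1}\xi_n$, the map $D\colon\R^{\N}\to\SA$ is continuous for the product topology.

Let $E_A(\cdot)$ be the spectral measure of $A$, and for open $U\subset\R$ put
\[
r_U(A):=\operatorname{rank}E_A(U)\in\{0,1,\dots,\infty\}.
\]
A real number $\lambda$ belongs to the \emph{essential spectrum} $\ess(A)$ if and only if $r_I(A)=\infty$ for every open interval $I\ni\lambda$. Besides Theorem \ref{thm:WvN} we use two textbook facts.
\begin{itemize}
\item[(O1)] For bounded continuous $f\colon\R\to\R$, the map $A\mapsto f(A)$ is continuous from $\SA$ to the SOT \cite[Theorems VIII.19 and VIII.20]{RS}.
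\item[(O2)] The Cayley transform $A\mapsto1+2i(A-i)^{-1}$ is a bijection of $\SA$ onto the set of $u\in\UH$ such that $u-1$ has dense range \cite[\S13.1]{Sch}.
\end{itemize}

\subsection{Borel Equivalence Relations}
Let $E,F$ be equivalence relations on standard Borel spaces. A \emph{Borel reduction} of $E$ to $F$ is a Borel map $\varphi$ with $xEy\Leftrightarrow\varphi(x)F\varphi(y)$. The relation $E$ is \emph{smooth} if it has a Borel reduction to equality on a standard Borel space. It is \emph{classifiable by countable structures} if it has a Borel reduction to isomorphism of structures on $\N$ in some countable language. Such an isomorphism relation is the orbit relation of a \emph{Polish $S_\infty$-space}, that is, of a continuous action of the permutation group $S_\infty$ of $\N$ on a Polish space. About \emph{generic turbulence} we need only know that its definition requires every orbit to be meager.

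The \emph{Effros Borel structure} on $\mathcal{F}(\R)$ is generated by the sets $\{F;\ F\cap U\ne\emptyset\}$ with $U$ open, and it is standard \cite[12.6]{Kechris}. We also use the following facts about Polish spaces.
\begin{itemize}
\item[(B1)] Analytic sets are stable under countable unions, countable intersections, and Borel images and preimages. Each of them differs from an open set by a meager set \cite[14.4 and 21.6]{Kechris}.
\item[(B2)] (Kuratowski-Ulam) If $P\subset X\times Z$ is analytic and $\{z;\ (x,z)\in P\}$ is comeager for every $x$, then $\{x;\ (x,z)\in P\}$ is comeager for comeager many $z$ \cite[8.41]{Kechris}.
\end{itemize}

\section{Polish $G$-Space $\SA$}
We first check that the setting of Theorem \ref{thm:main} makes sense.

\begin{proposition}\label{prop:Polish}
$\SA$ is Polish, and $G$ acts continuously on it.
\end{proposition}
\begin{proof}
By (O2) and the definition of the topology, $\SA$ is homeomorphic to
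\[
\bigcap_{n,k\in\N}\ \bigcup_{\eta\in H}\{u\in\UH;\ \|(u-1)\eta-\xi_n\|<1/k\}.
\]
This is a $G_\delta$ subset of the Polish group $\UH$, hence Polish.

Conjugation is jointly continuous because $(uAu^*-i)^{-1}=u(A-i)^{-1}u^*$. For addition, let $A_n\to A$, $K_n\to K$ and $\xi\in H$. Put $\eta=(A+K-i)^{-1}\xi$ and $\eta_n=(A_n-i)^{-1}(A-i)\eta$. Then $\eta_n\to\eta$, so
\[
(A_n+K_n-i)\eta_n-\xi=K_n\eta_n-K\eta\to0.
\]
Applying the contractions $(A_n+K_n-i)^{-1}$ gives $(A_n+K_n-i)^{-1}\xi\to\eta$.
\end{proof}

\section{Weyl-von Neumann Equivalence Relation}
\subsection{$E_G^{\Bsa}$ is Smooth}

\begin{theorem}\label{thm:smooth}
The map $\ess\colon\SA\to\mathcal{F}(\R)$ is Borel, $\Bsa$ is a Borel subset of $\SA$, and $E_G^{\Bsa}$ is smooth.
\end{theorem}

\begin{lemma}\label{lem:rank}
For open $U\subset\R$, the function $r_U$ is lower semicontinuous on $\SA$. Hence $\{r_U=0\}$ is closed and $\{r_U=\infty\}$ is $G_\delta$.
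\end{lemma}
\begin{proof}
Take continuous functions $f_k\ge0$ increasing pointwise to $1_U$. The rank of a projection is its trace, so by monotone convergence
\[
r_U(A)=\sup_k\sum_{n\le k}\nai{\xi_n}{f_k(A)\xi_n}.
\]
By (O1), this is a supremum of continuous functions of $A$.
\end{proof}

Let $\mathcal{I}$ be the countable family of intervals $(p,q)$ with $p<q$ rational.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
For open $U\subset\R$ we have
\[
\{A;\ \ess(A)\cap U\ne\emptyset\}=\bigcup_{I\in\mathcal{I},\ \overline{I}\subset U}\{r_I=\infty\}.
\]
The inclusion $\subset$ is clear. Conversely, if $\overline{I}$ misses $\ess(A)$, it is covered by finitely many open intervals $J$ with $r_J(A)<\infty$, so $r_I(A)<\infty$. Thus $\ess$ is Borel by Lemma \ref{lem:rank}. By the same lemma, $\Bsa=\bigcup_n\{r_{\R\setminus[-n,n]}=0\}$ is $F_\sigma$. On this set $\ess$ reduces $\sim$ to equality, by Theorem \ref{thm:WvN} (b) and (c).
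\end{proof}

\subsection{$E_G^{\SA}$ has a Dense $G_\delta$ Class}

\begin{theorem}\label{thm:orbit}
$\Full:=\{A;\ \ess(A)=\R\}$ is a dense $G_\delta$ subset of $\SA$ and a single $G$-orbit. In particular, the action is not generically turbulent.
\end{theorem}
\begin{proof}
The set $\Full=\bigcap_{I\in\mathcal{I}}\{r_I=\infty\}$ is $G_\delta$ by Lemma \ref{lem:rank}, and $G$-invariant by Theorem \ref{thm:WvN} (b). It contains $D(a)$ exactly when $\{n;\ a_n\in I\}$ is infinite for every $I\in\mathcal{I}$. Such $a$ are dense in $\R^{\N}$, since any finite sequence can be continued by an enumeration of $\mathbb{Q}$. So the closure of $\Full$ contains every $D(a)$. This closure is $G$-invariant, hence equals $\SA$ by Theorem \ref{thm:WvN} (a).

To see that $\Full$ is one orbit, it suffices by Theorem \ref{thm:WvN} (a) to compare $D(a),D(b)\in\Full$. We build two enumerations $(m_j)$ and $(n_j)$ of $\N$ without repetitions such that $|a_{m_j}-b_{n_j}|<1/j$. For odd $j$, let $m_j$ be the least index not yet used in the first list, and take an unused $n_j$ among the infinitely many that satisfy the inequality. For even $j$, exchange the roles of the lists. Then $u\xi_{m_j}:=\xi_{n_j}$ and $K\xi_{n_j}:=(b_{n_j}-a_{m_j})\xi_{n_j}$ define $(K,u)\in G$ with $uD(a)u^*+K=D(b)$.

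By the Baire category theorem this orbit is not meager, which rules out generic turbulence.
\end{proof}

\subsection{$E_G^{\SA}$ is Not Classifiable by Countable Structures}

\begin{theorem}\label{thm:nonclass}
Neither $E_G^{\SA}$ nor its restriction to the Borel set $\EES$ is classifiable by countable structures.
\end{theorem}

Let $X=\R^{\N}$ with the product topology, and let $c_0$ be the separable Banach space of real null sequences with the supremum norm. Define a continuous map $X\to\EES$ by
\[
x\mapsto T_x:=D\big((4n+\sin x_n)_{n\in\N}\big).
\]
All the operator theory in the proof is contained in the next lemma.

\begin{lemma}\label{lem:key}
$T_x\sim T_y$ if and only if $\sin x_n-\sin y_n\to0$.
\end{lemma}
\begin{proof}
If $\sin x_n-\sin y_n\to0$, then $T_y$ is $T_x$ plus a compact diagonal operator. Conversely, let $T_y=uT_xu^*+K$ with $(K,u)\in G$, and put $\lambda_n=4n+\sin x_n$. The $n$-th eigenvalue of $T_y$ is at distance at most $2$ from $\lambda_n$, and all the others are at distance at least $2$. The unit vector $u\xi_n$ lies in the domain of $T_y$, so
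\[
|\sin x_n-\sin y_n|=\operatorname{dist}(\lambda_n,\sigma(T_y))\le\|(T_y-\lambda_n)u\xi_n\|=\|Ku\xi_n\|.
\]
The right side tends to $0$, because $K$ is compact and $u\xi_n\to0$ weakly.
\end{proof}

The other ingredient is a special case of \cite[Theorem 3.18 and Proposition 3.25]{Hjorth}. We deduce the theorem from it first, and then give a direct proof.

\begin{proposition}[Hjorth]\label{prop:c0}
Let $Y$ be a Polish $S_\infty$-space and $f\colon X\to Y$ a Borel map such that $f(x)$ and $f(y)$ are in the same orbit whenever $x-y\in c_0$. Then $f$ maps some comeager set $C\subset X$ into one orbit.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:nonclass}]
Otherwise there is a Borel reduction $\varphi$ of $\sim$ on $\EES$ to the orbit relation of a Polish $S_\infty$-space. Since $|\sin s-\sin t|\le|s-t|$, Lemma \ref{lem:key} shows that Proposition \ref{prop:c0} applies to $f(x)=\varphi(T_x)$. So there is a comeager $C\subset X$ with $T_x\sim T_y$ for all $x,y\in C$. The set of $x$ with $\sin x_n>1/2$ for infinitely many $n$ is a dense $G_\delta$, so it contains a point $x$ of $C\cap(-C)$. But then $T_x\sim T_{-x}$, and Lemma \ref{lem:key} gives $2\sin x_n\to0$, a contradiction.
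\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:c0}]
Let $Q\subset c_0$ be the group of finitely supported rational sequences. It is countable and dense in $X$. We use the following observation for $Z=c_0$ and for $Z=X$.
\begin{itemize}
\item[$(*)$] Given countably many analytic sets $B_j\subset Z$, there is a comeager set $C=C+Q$ in $Z$ such that each $B_j\cap C$ is open in $C$.
\end{itemize}
Indeed, take open sets $O_j$ with $B_j\triangle O_j$ meager, and remove from $Z$ all $Q$-translates of the sets $B_j\triangle O_j$.

Let $S_k\subset S_\infty$ be the subgroup fixing each of $1,\dots,k$. It is closed and has countable index. Write $x\equiv_ky$ if $f(y)\in S_kf(x)$. This is an analytic equivalence relation, so the following sets are analytic by (B1):
\[
P_{k,m}:=\{x\in X;\ x\equiv_kx+q\text{ for all }q\in Q\text{ with }\|q\|<1/m\},\qquad P_k:=\bigcup_mP_{k,m}.
\]

\noindent\textbf{Step 1.} \emph{Each $P_k$ is comeager.}

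Fix $x\in X$. The set $f(x+c_0)$ lies in one $S_\infty$-orbit, hence in countably many $S_k$-orbits. So the relation $x+v\equiv_kx+v'$ splits $c_0$ into countably many analytic classes. Apply $(*)$ to them. If $v$ is in the resulting comeager set, then $v+q$ is in the class of $v$ for all sufficiently small $q\in Q$, that is, $x+v\in P_k$. As $x$ was arbitrary, (B2) gives $v\in c_0$ such that $P_k-v$ is comeager in $X$. Hence so is $P_k$.

\medskip
Now apply $(*)$ in $X$ to the sets $P_{k,m}$ and to the $f$-preimages of a countable basis of $Y$. Then discard all $Q$-translates of the meager sets $X\setminus P_k$. We obtain a comeager set $C=C+Q\subset\bigcap_kP_k$ such that $f|_C$ is continuous and each $P_{k,m}\cap C$ is open in $C$.

\medskip
\noindent\textbf{Step 2.} \emph{For each $k$, every $z\in C$ has an open neighborhood $U$ in $C$ such that}
\begin{equation}\label{eq:local}
w,w'\in U,\ \ w'-w\in Q\quad\Longrightarrow\quad w\equiv_kw'.
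\end{equation}

Choose $m$ and a convex open set $O\subset X$ with $z\in U:=O\cap C\subset P_{k,m}$. Given $w,w'$ as in \eqref{eq:local}, take an integer $N>m\|w'-w\|$. The points $w+\frac{j}{N}(w'-w)$, $0\le j\le N$, lie in $O$ and in $C+Q=C$, hence in $P_{k,m}$. So each is $\equiv_k$-equivalent to the next.

\medskip
\noindent\textbf{Step 3.} \emph{If $x,y\in C$, then $f(x)$ and $f(y)$ are in the same orbit.}

Fix a compatible metric $d$ on $Y$. Put $p_n=x$ for odd $n$ and $p_n=y$ for even $n$. Starting from $U_0=C$, we choose for $n=1,2,\dots$, in this order:
\begin{itemize}
\item[(i)] a point $z_n\in(p_n+Q)\cap U_{n-1}$;
\item[(ii)] $g_n\in S_\infty$ with $g_nf(p_n)=f(z_n)$, and with $g_n\in S_{k_{n-2}}g_{n-2}$ if $n\ge3$;
\item[(iii)] the integer $k_n:=\max\{g_n(1),\dots,g_n(n)\}\ge n$;
\item[(iv)] an open neighborhood $U_n\subset U_{n-1}$ of $z_n$ in $C$ that satisfies \eqref{eq:local} for $k=k_n$ and has $\operatorname{diam}f(U_n)<1/n$.
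\end{itemize}
Choice (i) is possible because $p_n+Q$ is a dense subset of $C$, and (iv) by Step 2 and the continuity of $f|_C$. For $n\le2$, (ii) is possible by the hypothesis on $f$. For $n\ge3$, the points $z_{n-2},z_n$ lie in $U_{n-2}$ and differ by an element of $Q$. Thus $f(z_n)=hf(z_{n-2})$ for some $h\in S_{k_{n-2}}$, and we take $g_n=hg_{n-2}$.

By (ii) and (iii), $g_{n+2}(j)=g_n(j)$ and $g_{n+2}^{-1}(j)=g_n^{-1}(j)$ for all $j\le n$. Hence $g_{2n-1}\to g$ and $g_{2n}\to g'$ for some $g,g'\in S_\infty$. Since $z_n,z_{n+1}\in U_n$, we have
\[
d\big(g_nf(p_n),\,g_{n+1}f(p_{n+1})\big)<1/n,
\]
and in the limit $gf(x)=g'f(y)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Concluding Remarks}

\begin{remark}
The proof of Proposition \ref{prop:c0} is unchanged if $c_0$ and its norm are replaced by $\ell^1$ and its norm. If $x-y\in\ell^1$, then $T_y$ is a trace class perturbation of $T_x$. So the proof of Theorem \ref{thm:nonclass} applies to every equivalence relation $E\subset E_G^{\SA}$ on $\SA$ that relates each operator to all its self-adjoint trace class perturbations. In particular, unitary equivalence modulo the Schatten $p$-class, introduced on $\SA$ in \cite[\S6]{AM15}, is not classifiable by countable structures for any $1\le p<\infty$.
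\end{remark}

\begin{remark}
The route to (3) in \cite{AM15} also shows that $G$ acts generically turbulently on $\EES$ with the norm resolvent topology. That statement is not part of Theorem \ref{thm:main}, and we neither use nor reprove it. Its non-classification consequence does follow from our proof. Indeed, $|4n+\sin x_n-i|^{-1}\to0$ uniformly in $x$, so $x\mapsto T_x$ is continuous for the norm resolvent topology too.
\end{remark}

\end{document}
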